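# Recolouring degenerate graphs of bounded degree with d + 3 colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cereceda conjectured that the $k$-recolouring graph of an $n$-vertex $d$-degenerate graph has diameter $O(n^2)$ if $k\ge d+2$. Bartier et al. conjectured that the diameter is $O(n)$ if $k\ge d+3$. For graphs of bounded maximum degree, we prove the second conjecture up to a factor $n^{o(1)}$, and hence the first for every $k\ge d+3$. The maximum degree may be arbitrarily large compared with $k$, and may grow as a small power of $n$ in the application to Cereceda's conjecture.

We also prove a linear bound for bounded-degree classes of asymptotic dimension $m$ when $k\ge d+m+2$. In particular, $d+4$ colours suffice for bounded-degree graphs in any proper minor-closed class. All of these bounds also hold for Bell colouring graphs.

## 1 Introduction and main results

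Let $G$ be a finite graph on $n$ vertices. The *$k$-recolouring graph* $\mathcal C_k(G)$ has the proper $k$-colourings of $G$ as its vertices, two being adjacent if they differ at one vertex. Forgetting the names of the colours gives the *Bell $k$-colouring graph* $\mathcal B_k(G)$, whose vertices are the partitions of $V(G)$ into at most $k$ independent sets.

Hearn [14] showed how to recover $G$ from the local structure of $\mathcal B_k(G)$, under a maximum degree condition and with a surplus colour. Here we ask how a small surplus of colours controls the global structure of these graphs.

A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ earlier neighbours. For such a graph, $\mathcal C_k(G)$ is connected whenever $k\ge d+2$ [10, 13]. There are two main conjectures about its diameter.

**Conjecture 1.1** (Cereceda [10]). If $G$ is $d$-degenerate and $k\ge d+2$, then $\mathcal C_k(G)$ has diameter $O_d(n^2)$.

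**Conjecture 1.2** (Bartier et al. [2]). If $G$ is $d$-degenerate and $k\ge d+3$, then $\mathcal C_k(G)$ has diameter $O_d(n)$.

Both are open for every $d\ge2$; see [12] for a recent account. Bousquet and Heinrich [8] proved the bound $O(n^{d+1})$ for $k\ge d+2$, and a quadratic bound for $k\ge\frac32(d+1)$. Bousquet and Perarnau [9] proved a linear bound for $k\ge 2d+2$. With a constant number of surplus colours, linear bounds are known in special cases, such as treewidth two with five colours [3] and chordal graphs of bounded maximum degree with $d+4$ colours [7].

Our main results are as follows.

**Theorem 1.3.** *For every $k$ and $\varepsilon>0$ there is a constant $C$ with the following property. Let $G$ be $d$-degenerate with maximum degree at most $\Delta$, where $\Delta\ge2$ and $k\ge d+3$. Then any two $k$-colourings of $G$ are joined by a path in $\mathcal C_k(G)$ along which each vertex is recoloured at most $\Delta^Cn^\varepsilon$ times.*

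Take $\varepsilon=\frac12$, and use [9] for $k\ge2d+2$. It follows that there is $\delta=\delta(d)>0$ such that Conjecture 1.1 holds for all $k\ge d+3$ and all graphs of maximum degree at most $n^\delta$. We cannot replace $d+3$ by $d+2$ in Theorem 1.3, since the 3-recolouring graph of a path has quadratic diameter [6].

Write $N_r(X)$ for the set of vertices at distance at most $r$ from $X$, and let $g(r):=\max_v|N_r(v)|$. The same proof gives the following.

**Theorem 1.4.** *Fix $d\ge1$ and $k\ge d+3$, and let $G$ be $d$-degenerate.*

1. *If $G$ has bounded maximum degree, then $\mathcal C_k(G)$ has diameter at most $n\exp\big(O((\log n)^{1-1/(k-2)})\big)$.*
2. *If $g$ is bounded by a fixed polynomial, then $\mathcal C_k(G)$ has diameter at most $n(\log n)^{O(1)}$.*

An *$R$-component* of a set $U\subseteq V(G)$ is a component of the graph on $U$ that joins vertices at distance at most $R$ in $G$. A class has *asymptotic dimension at most $m$* if for every $R$ there is a $D$ with the following property. Each graph $G$ in the class has a vertex partition $U_0,\dots,U_m$ in which any two vertices in the same $R$-component of a part are at distance at most $D$ in $G$.

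**Theorem 1.5.** *Let $\mathcal G$ be a class of bounded maximum degree and asymptotic dimension at most $m$, and let $k\ge d+m+2$. Then any two $k$-colourings of a $d$-degenerate graph $G\in\mathcal G$ are joined by a path along which each vertex is recoloured $O_{\mathcal G,k}(1)$ times. In particular, $\mathcal C_k(G)$ has linear diameter.*

Bonamy et al. [5] proved that every proper minor-closed class has asymptotic dimension at most 2. Theorem 1.5 therefore gives a linear bound with $d+4$ colours for bounded-degree graphs in every such class. This extends the result of [7], because chordal graphs of bounded degree have bounded treewidth.

Recolouring a vertex either preserves the partition into colour classes or moves it along an edge of $\mathcal B_k(G)$. Hence all of the diameter bounds above hold for $\mathcal B_k(G)$ as well.

We do not settle either conjecture in full. Our results say nothing new about Conjecture 1.1 for $k=d+2$, and they all restrict the maximum degree.

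We conclude this introduction by recording the ideas that we borrow.

- Holding a greedy colour class fixed, so as to lose one colour and one unit of degeneracy together, is due to Bousquet and Heinrich [8].
- Buffer zones in which a recolouring dies out were used for chordal graphs by Bousquet and Bartier [7].
- Rebuilding in nested batches is standard for dynamic data structures [4], and was applied to colouring by Barba et al. [1].
- Asymptotic dimension is used to construct colourings locally in Borel combinatorics [11].

## 2 Proof of Theorems 1.3 and 1.4

Fix a graph $G$ on $n$ vertices and a linear order on $V(G)$. The earlier neighbours of a vertex are its *parents*, and the later ones are its *children*. Distances are always measured in $G$, even when we work in a subgraph.

An *instance* consists of a set $W\subseteq V(G)$, a linearly ordered finite *palette*, and a list $L(v)$ of colours from the palette for each $v\in W$. A *colouring* of the instance is a proper $L$-colouring of $G[W]$. Within an instance, we only consider vertices, parents and children belonging to $W$.

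Let $p(v)$ be the number of parents of $v$. The *slack* of $v$ is $|L(v)|-p(v)$. An instance *has slack $s$* if every vertex has slack at least $s$. Thus a $d$-degenerate graph with $d+s$ colours gives an instance with slack $s$.

A colouring is *greedy at $v$* if it gives $v$ the first colour of $L(v)$ that is not on a parent of $v$. An instance with slack 1 has a unique colouring that is greedy everywhere. If $v$ has slack at least 2, then a colouring that is greedy at $v$ does not give $v$ the last colour of the palette.

Let $\varphi$ be a colouring and let $W'\subseteq W$. To *restrict $\varphi$ to $W'$*, we pass to the instance on $W'$ in which each list $L(v)$ loses the colours that $\varphi$ gives to parents of $v$ outside $W'$. The following facts are immediate.

**Observation 2.1.**

1. *Restriction does not decrease the slack of any vertex, and it preserves greediness.*
2. *A recolouring sequence starting at $\varphi$ in the restricted instance is valid in the original instance, provided that no vertex is given the colour of one of its children outside $W'$.*
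3. *If $\varphi$ is greedy on $W'$ and does not use the first colour there, then that colour lies in no list of the restricted instance.*

### 2.1 Proof overview

We prove a local statement by induction on the size of the palette. Let $\mathsf P(k,r,c)$ be the following assertion about $G$.

> Consider an instance with slack 3 and a palette of size at most $k$, and let $S\subseteq V(G)$. Suppose that colourings $\alpha$ and $\beta$ agree outside $S$, and that $\alpha$ is greedy outside $S$. Then $\alpha$ can be transformed into $\beta$ by recolouring only vertices of $N_r(S)$, each at most $c$ times.

Taking $S=V(G)$ gives a bound for arbitrary pairs of colourings. The assertion $\mathsf P(3,0,1)$ holds, since an instance with slack 3 and at most three colours has no edges.

For the induction step, call a colouring with palette $[k]$ *$k$-free* if it does not use colour $k$. In Subsection 2.3 we join two $k$-free colourings locally, using only three applications of the induction hypothesis. In Subsection 2.4 we transform an arbitrary colouring into a $k$-free one. We treat the vertices in nested batches from last to first, and restore greediness after each batch. Both steps use the gluing lemma of Subsection 2.2.

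### 2.2 Gluing to a greedy colouring

A change in a greedy colouring can propagate arbitrarily far. The next lemma stops this within bounded distance, at the cost of one unit of slack.

Let $\gamma$ be a colouring of an instance with palette $c_1<\dots<c_k$. Let $h\colon W\to\mathbb Z_{\ge0}\cup\{\infty\}$ satisfy $h(u)\le h(v)+1$ whenever $u$ and $v$ are adjacent. Call $v$ *fixed* by $(\gamma,h)$ if $\gamma(v)=c_i$ with $2i\le h(v)$. For every other vertex $v$, define its set of *banned* colours by

$$B(v):=\{c_i: 2i\le h(v)+1\}.$$

Every vertex with $h(v)\ge2k$ is fixed. If $h(v)=0$, then $v$ is not fixed and $B(v)=\emptyset$. If $v$ is not fixed and $h(v)\ge1$, then $c_1\in B(v)$.

**Lemma 2.2.** *Let $v$ be a vertex that is not fixed.*

1. *Every fixed neighbour $u$ of $v$ has $\gamma(u)\in B(v)$.*
2. *If $\gamma$ is greedy at $v$, then $v$ has at least $|L(v)\cap B(v)|-1$ fixed parents.*

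*Proof.* If $u$ is a fixed neighbour with $\gamma(u)=c_i$, then $2i\le h(u)\le h(v)+1$. This proves the first claim.

For the second, let $c_i\in L(v)$ with $2i\le h(v)-1$. Since $v$ is not fixed, $\gamma(v)>c_i$. By greediness, some parent $u$ has $\gamma(u)=c_i$. This parent is fixed, because $h(u)\ge h(v)-1\ge2i$. These parents are distinct for distinct $i$, and only one index $i$ satisfies $h(v)\le2i\le h(v)+1$. ∎

We will use the lemma in the following form. Suppose that $v$ is not fixed, has slack at least $s$, and has $F$ fixed parents, and that $\gamma$ is greedy at $v$. Then

$$|L(v)\setminus B(v)|\ \ge\ (p(v)-F)+s-1. \tag{1}$$

In particular, when $s=3$ we may forbid one further colour, and $v$ still has more allowed colours than non-fixed parents.

### 2.3 Joining two $k$-free colourings

For the rest of the induction step, let $k\ge4$ and assume $\mathsf P(k-1,r,c)$, where $c\ge1$. Set

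$$\rho:=3r+8k+6,\qquad q:=3c+4.$$

In Lemmas 2.3, 2.4 and 2.5, we consider an arbitrary instance with slack 3 and palette $[k]$ in its usual order.

**Lemma 2.3.** *Let $\varphi$ and $\varphi'$ be $k$-free colourings that agree outside a set $T$ and are both greedy outside $T$. Then $\varphi$ can be transformed into $\varphi'$ by recolouring only vertices of $N_\rho(T)$, each at most $q$ times.*

*Proof.* Let $I:=\varphi^{-1}(1)$. Let $\gamma$ be the colouring that is greedy everywhere for the order

$$k\prec2\prec3\prec\dots\prec k-1\prec1,$$

and let $K:=\gamma^{-1}(k)$. Then $\gamma$ does not use colour 1. Also, every vertex $v\notin K$ with $k\in L(v)$ has a parent in $K$.

The plan is to install $\gamma$ on a band around $T$ while $I$ stays fixed, and then to recolour the inside of the band while $K$ stays fixed.

Write $\ell(v):=\operatorname{dist}(v,T)$, and set

$$a_1:=r+2k+2,\quad a_2:=a_1+2k+1,\quad a_3:=a_2+r+2,\quad a_4:=a_3+2k+1.$$

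Let $f(v):=\min\{\ell(v)-a_1,\ a_4-\ell(v)\}$. Apply the definitions of Subsection 2.2 twice: to $(\varphi,\max\{-f,0\})$ with the usual order, and to $(\gamma,\max\{f,0\})$ with the order $\prec$. We speak of *$\varphi$-fixed* and *$\gamma$-fixed* vertices, and of banned sets $B_\varphi$ and $B_\gamma$. Observe the following.

- All vertices with $\ell\le r+2$ or $\ell\ge a_4+2k$ are $\varphi$-fixed.
- All vertices with $a_2-1\le\ell\le a_3+1$ are $\gamma$-fixed.
- No $\varphi$-fixed vertex is equal or adjacent to a $\gamma$-fixed vertex, since $f\le-2$ on the former and $f\ge2$ on the latter.

**Step 1: an intermediate colouring $\psi$.** Let $\psi$ agree with $\varphi$ on $I$ and on the $\varphi$-fixed vertices. Let it agree with $\gamma$ on the $\gamma$-fixed vertices outside $I$. Call the remaining vertices *free*. In order, give each free vertex $v$ the least colour of

$$L(v)\setminus\big(B_\varphi(v)\cup B_\gamma(v)\cup\{1,k\}\big)$$

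that is not on a free parent.

We check that such a colour exists. If $f(v)=0$, then only two colours have been removed. If $f(v)<0$, then the removed set is $B_\varphi(v)\cup\{k\}$. Since $v\notin T$, inequality (1) applies to $\varphi$. If $f(v)>0$, then the removed set is $B_\gamma(v)\cup\{1\}$, and (1) applies to $\gamma$. In each case $v$ has more allowed colours than free parents.

The colouring $\psi$ is proper by Lemma 2.2(1), the third observation above, and the fact that $\psi^{-1}(1)=I$. It uses colour $k$ only on vertices of $K$.

**Step 2: reaching $\psi$.** Restrict $\varphi$ to $W_1:=\{v\notin I:\ell(v)\ge1\}$. By Observation 2.1, the restricted instance has slack 3, its lists do not contain colour 1, and $\varphi$ is greedy everywhere on it.

The colourings $\varphi$ and $\psi$ differ only on $W_1$, and only where $r+3\le\ell\le a_4+2k$. By $\mathsf P(k-1,r,c)$, we can transform $\varphi$ into $\psi$ by recolouring only vertices with

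$$3\le\ell\le a_4+2k+r=\rho.$$

Every child of such a vertex lies in $W_1\cup I$, so this sequence is valid in the original instance.

**Step 3: changing the fixed class.** Give each $v\in I$ with $a_2\le\ell(v)\le a_3$ the colour $\gamma(v)$. This is valid because all neighbours of $v$ are $\gamma$-fixed and lie outside $I$, so they already have their $\gamma$-colours.

Colour $k$ is still used only on the independent set $K$. We may therefore give colour $k$ to every vertex of $K$ with $\ell\le a_3$. Call the resulting colouring $\chi$. It agrees with $\gamma$ wherever $a_2\le\ell\le a_3$.

Apply Steps 1–3 to $\varphi'$ as well, obtaining $\chi'$. The colouring $\gamma$ is the same in both constructions, $\varphi$ and $\varphi'$ agree outside $T$, and no free vertex has a neighbour in $T$. Hence $\chi$ and $\chi'$ agree outside $T$. They also agree on $K\cap T$, where both use colour $k$.

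**Step 4: joining $\chi$ to $\chi'$.** Let $W_2:=\{v\notin K:\ell(v)\le a_3-1\}$. The colourings $\chi$ and $\chi'$ agree outside $W_2$, so they give the same restricted instance on $W_2$. No list of this instance contains $k$: a vertex of $W_2$ with $k$ in its original list has a parent in $K$, and that parent now has colour $k$.

If $v\in W_2$ and $\ell(v)>a_2$, then $v$ and its parents have their $\gamma$-colours. So $\chi$ is greedy at $v$ for the order $\prec$.

Apply $\mathsf P(k-1,r,c)$ with $S=N_{a_2}(T)$. This transforms $\chi$ into $\chi'$ by recolouring only vertices with $\ell\le a_2+r=a_3-2$. Each child of such a vertex lies in $W_2$, or lies in $K$ and has colour $k$. The sequence is therefore valid in the original instance.

Finally, reverse the sequence from $\varphi'$ to $\chi'$. Each vertex has been recoloured at most $(c+2)+c+(c+2)=q$ times. ∎

### 2.4 Eliminating the last colour

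We begin with the case of one non-greedy vertex.

**Lemma 2.4.** *Suppose that $\alpha$ is greedy outside a single vertex $s$. Then $\alpha$ can be transformed into a $k$-free colouring by recolouring only vertices of $N_{r+2k}(s)$, each at most $c$ times.*

*Proof.* Only $s$ can have colour $k$, so assume that $\alpha(s)=k$. At least three colours of $L(s)$ are absent from the parents of $s$. Choose one of them, $x$, with $x\notin\{1,k\}$.

Restrict $\alpha$ to the vertices after $s$. In this instance $\alpha$ is greedy everywhere, and no child of $s$ has $k$ in its list. Let $I$ be the set of its vertices of colour 1, and let $h(v):=\operatorname{dist}(v,s)-1$.

Let $\psi$ agree with $\alpha$ on $I$ and on the vertices fixed by $(\alpha,h)$. Call the other vertices free, and colour them in order. A free vertex $v$ must avoid $B(v)\cup\{1,k\}$ and the colours of its free parents. If it is a child of $s$, it must also avoid $x$.

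If $h(v)\ge1$, a colour exists by (1). If $h(v)=0$, then $v$ is a child of $s$, so $k$ is not in its list. Moreover, if 1 is in its list, then it has a parent in $I$. So a colour exists in this case too.

The colouring $\psi$ is proper and $k$-free, and it differs from $\alpha$ only on $N_{2k}(s)\setminus I$. Restrict further to the vertices outside $I$, which removes colour 1 from all lists. By $\mathsf P(k-1,r,c)$, we can reach $\psi$ by recolouring only vertices of $N_{r+2k}(s)$. Now give $s$ the colour $x$. ∎

Let $b$ be a positive integer, and set

$$\sigma:=\rho+2k+2=3r+10k+8,\qquad R_j:=(j+1)\sigma.$$

**Lemma 2.5.** *Suppose that $\alpha$ is greedy outside a set $S\subseteq W$ with $|S|\le b^j$. Then $\alpha$ can be transformed into a $k$-free colouring so that each vertex $v$ is recoloured at most*

$$(j+1)\,b\,q\,|S\cap N_{R_j}(v)|$$

*times. In particular, only vertices of $N_{R_j}(S)$ are recoloured.*

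*Proof.* If $S$ is empty, then $\alpha$ is already $k$-free. Otherwise we use induction on $j$, the case $j=0$ being Lemma 2.4.

Let $j\ge1$. Split $S$, in order, into consecutive non-empty blocks $S_1,\dots,S_e$, with $e\le b$ and $|S_i|\le b^{j-1}$. Let $W_i$ consist of the first vertex of $S_i$ and all later vertices of $W$, and let $W_{e+1}:=\emptyset$. Set

$$X:=N_{R_{j-1}+1}(S),\qquad Y:=N_{2k}(X).$$

We first construct colourings $\alpha_1,\dots,\alpha_{e+1}$ such that

- (a) $\alpha_i$ agrees with $\alpha$ outside $W_i\cap Y$;
- (b) $\alpha_i$ does not use colour $k$ on $W_i$;
- (c) $\alpha_i$ is greedy on $W_i\cap X$.

Take $\alpha_{e+1}:=\alpha$. For $i\le e$, restrict $\alpha$ to $W_i$ and let $h(v):=\operatorname{dist}(v,X)$. The vertices fixed by $(\alpha,h)$ keep their colours. In order, give each other vertex $v$ of $W_i$ the least colour of its list, outside $B(v)\cup\{k\}$, that is not on a non-fixed parent.

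A vertex of $X$ has no banned colours and no fixed neighbours, so it receives its greedy colour. For a vertex outside $X$, a colour exists by (1). The result is proper by Lemma 2.2(1). The fixed vertices lie outside $S$, so none has colour $k$. This proves (a)–(c).

The vertices before $W_1$ lie outside $S$, so $\alpha_1$ is $k$-free. It remains to transform $\alpha_{i+1}$ into $\alpha_i$, for $i=e,\dots,1$. We do so in two stages.

**Stage 1.** The colouring $\alpha_{i+1}$ is greedy on $(W_i\cap X)\setminus S_i$. On $W_{i+1}$, this is (c). Every other vertex in question lies outside $S$, and both it and its parents still have their $\alpha$-colours.

Restrict $\alpha_{i+1}$ to $W_i\cap X$, and apply the induction hypothesis with $S_i$. Only vertices of $W_i\cap N_{R_{j-1}}(S_i)$ are recoloured. Their children lie in $W_i\cap X$, so the sequence is valid.

Call the resulting colouring $\varphi$. It does not use $k$ on $W_i\cap X$. Nor does it use $k$ on $W_i\setminus X$, by (b) for $\alpha_{i+1}$ and the greediness of $\alpha$ outside $S$.

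**Stage 2.** Both $\varphi$ and $\alpha_i$ agree with $\alpha$ outside $W_i\cap Y$. Restrict them to $W_i$. They are then $k$-free, and outside $T:=N_1(Y)$ they are equal and greedy.

By Lemma 2.3, we can transform $\varphi$ into $\alpha_i$ by recolouring only vertices of $N_\rho(T)=N_{R_j}(S)$, each at most $q$ times. This sequence is valid because $W_i$ contains all children of its vertices.

Over all $i$, Stage 1 recolours a vertex $v$ at most

$$\sum_{i=1}^e j\,b\,q\,|S_i\cap N_{R_{j-1}}(v)|\ \le\ j\,b\,q\,|S\cap N_{R_j}(v)|$$

times. Stage 2 recolours it at most $bq$ times, and only if $S\cap N_{R_j}(v)\ne\emptyset$. Adding these bounds completes the proof. ∎

### 2.5 Completing the proofs of Theorems 1.3 and 1.4

Fix an integer $t\ge1$, and let $b:=\lceil n^{1/t}\rceil$.

**Lemma 2.6.** *Let $k\ge4$ and $c\ge1$. Then $\mathsf P(k-1,r,c)$ implies $\mathsf P(k,r',c')$, where*

$$r':=(t+2)(3r+10k+8),\qquad c':=35\,t\,b\,g(r')\,c.$$

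*Proof.* Let $\alpha$, $\beta$ and $S$ be as in $\mathsf P(k,r',c')$. We may take the palette to be $[k]$. Both colourings are greedy outside $S':=N_1(S)\cap W$, and $|S'|\le n\le b^t$.

By Lemma 2.5, they can be transformed into $k$-free colourings $\varphi$ and $\varphi'$ that agree with $\alpha$ outside $N_{R_t+1}(S)$. These are both greedy outside $T:=N_{R_t+2}(S)$, so Lemma 2.3 joins them.

Every recoloured vertex is within distance $R_t+2+\rho\le(t+2)\sigma=r'$ of $S$. Since $q\le7c$, each is recoloured at most

$$2(t+1)\,b\,q\,g(R_t)+q\ \le\ (2t+3)\,b\,q\,g(r')\ \le\ c'$$

times. ∎

*Proof of Theorems 1.3 and 1.4.* The case $k=3$ is trivial, so let $k\ge4$. Start from $\mathsf P(3,0,1)$ and apply Lemma 2.6 a total of $k-3$ times. All radii that arise are at most $At^{k-3}$, where $A$ depends only on $k$.

Give $G$ a degeneracy order and the lists $[k]$, and take $S=V(G)$. Since $b\le2n^{1/t}$, any two $k$-colourings are joined by a sequence that recolours each vertex at most

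$$\Big(70\,t\,n^{1/t}\,g(At^{k-3})\Big)^{k-3} \tag{2}$$

times.

We have $g(r)\le(\Delta+1)^r$. Taking $t=\lceil k/\varepsilon\rceil$ in (2) gives Theorem 1.3. Taking $t=\lceil(\log n)^{1/(k-2)}\rceil$ gives the first part of Theorem 1.4, and taking $t=\lceil\log n\rceil$ gives the second. ∎

## 3 Proof of Theorem 1.5

We keep the terminology of Section 2, but use only Observation 2.1, Lemma 2.2 and the following standard fact [10, 13].

**Lemma 3.1.** *In an instance with slack 2 and $M$ vertices, any two colourings are joined by fewer than $2^M$ recolourings.*

*Proof.* Delete the last vertex $v$ and apply induction. Whenever a parent is about to take the colour of $v$, first move $v$ to another available colour. At the end, give $v$ its target colour. The number of steps is at most $2(2^{M-1}-1)+1$. ∎

Let $G\in\mathcal G$ have degeneracy order $v_1,\dots,v_n$, and let $k\ge d+m+2$. Choose a partition $U_0,\dots,U_m$ and a bound $D$ as in the definition of asymptotic dimension, with $R=2k$. Define

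$$L^*(v):=[k]\setminus\{\,j:\operatorname{dist}(v,U_a)=k+1-j\text{ for some }0\le a<m\,\}.$$

Each index $a<m$ removes at most one colour from $L^*(v)$, and removes none if $v\in U_a$. So with these lists every vertex has slack at least 2, and every vertex outside $U_m$ has slack at least 3.

Let $\alpha$ be a $k$-colouring. For $0\le i\le n$, let $\varphi_i$ agree with $\alpha$ on $v_1,\dots,v_i$, and colour the remaining vertices greedily from the lists $L^*$. Then $\varphi_n=\alpha$, while $\varphi_0$ does not depend on $\alpha$. Our approach is to show that consecutive colourings differ locally, and then that they can be joined locally.

**Lemma 3.2.** *The colourings $\varphi_{i-1}$ and $\varphi_i$ agree outside $N_{D'}(v_i)$, where $D':=k(D+2k+1)$.*

*Proof.* Call a vertex *unstable* if the two colourings differ on it, and let $j(u)$ be the smaller of the two colours of an unstable vertex $u$. No vertex before $v_i$ is unstable.

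Let $u\ne v_i$ be unstable. Both colourings are greedy at $u$ for the lists $L^*$, so $j(u)\in L^*(u)$. In the colouring that does not give $u$ the colour $j(u)$, some parent $u'$ has that colour. In the other colouring it cannot have that colour, as it is adjacent to $u$. So $u'$ is unstable and $j(u')\le j(u)$.

Repeating this gives a path from $u$ to $v_i$ along which $j$ does not increase. With $v_i$ omitted, the path splits into at most $k$ segments, on each of which $j$ is constant.

Consider a segment with value $j$. Its vertices have $j$ in their lists, so none is at distance exactly $k+1-j$ from any $U_a$ with $a<m$. There are two cases.

- Suppose that the segment meets $U_a$ for some $a<m$. Then it lies entirely within distance $k-j$ of $U_a$. Choose a nearest vertex of $U_a$ for each vertex of the segment. Consecutive choices are at distance less than $2k$, so they all lie in one $2k$-component. Any two vertices of the segment are therefore at distance at most $D+2k$.
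- Otherwise the segment lies in $U_m$, and hence in one of its $2k$-components. Any two of its vertices are at distance at most $D$.

Summing over the segments gives $\operatorname{dist}(u,v_i)\le D'$. ∎

**Lemma 3.3.** *Let $D'':=D'+D+4k$. Then $\varphi_{i-1}$ can be transformed into $\varphi_i$ in fewer than $2^{g(D'')}$ steps, by recolouring only vertices of $N_{D''}(v_i)$.*

*Proof.* Let $X_0:=N_{D'}(v_i)$. Let $X$ be the union of $X_0$ and all $2k$-components of $U_m$ that meet $N_{2k}(X_0)$. Then $N_{2k}(X)\subseteq N_{D''}(v_i)$, and every vertex of $U_m\cap N_{2k}(X)$ belongs to $X$.

Work on $\{v_i,\dots,v_n\}$. From all lists, delete the $\alpha$-colours of parents before $v_i$. Let $L$ and $L^*$ now denote the lists obtained in this way from $[k]$ and from $L^*$, respectively. The colouring $\gamma:=\varphi_{i-1}$ is greedy everywhere for $L^*$.

Let $h(v):=\operatorname{dist}(v,X)$, and form an instance on the vertices not fixed by $(\gamma,h)$, with lists

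$$L'(v):=\begin{cases}L(v)&\text{if }v\in X,\\ (L^*(v)\setminus B(v))\cup\{\gamma(v)\}&\text{if }v\notin X.\end{cases}$$

All vertices of this instance lie in $N_{2k}(X)$. Those in $X$ have slack at least $m+2\ge2$. Those outside $X$ do not belong to $U_m$, so they have slack at least 3 for $L^*$, and slack at least 2 in the new instance by (1).

Every colouring of the new instance extends to a proper colouring of $G$, by using $\gamma$ on all other vertices. Indeed, vertices of $X$ have no fixed neighbours. Any other vertex $v$ of the instance either has colour $\gamma(v)$ or avoids $B(v)$, which contains the colours of its fixed neighbours.

By Lemma 3.2, both $\varphi_{i-1}$ and $\varphi_i$ are such extensions. The instance has at most $g(D'')$ vertices, so Lemma 3.1 completes the proof. ∎

*Proof of Theorem 1.5.* Apply Lemma 3.3 in reverse for $i=n,\dots,1$, which transforms $\alpha$ into $\varphi_0$. Each vertex lies in $N_{D''}(v_i)$ for at most $g(D'')$ values of $i$. It is therefore recoloured at most $g(D'')\,2^{g(D'')}$ times, and this is bounded in terms of $\mathcal G$ and $k$. Since $\varphi_0$ does not depend on $\alpha$, any two colourings can be joined through $\varphi_0$ at twice this cost. ∎

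## References

[1] L. Barba, J. Cardinal, M. Korman, S. Langerman, A. van Renssen, M. Roeloffzen, and S. Verdonschot. Dynamic graph coloring. *Algorithmica* 81 (2019).

[2] V. Bartier, N. Bousquet, C. Feghali, M. Heinrich, B. Moore, and T. Pierron. Recolouring planar graphs of girth at least five. arXiv:2112.00631.

[3] V. Bartier, N. Bousquet, and M. Heinrich. Recoloring graphs of treewidth 2. *Discrete Math.* 344 (2021).

[4] J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms* 1 (1980).

[5] M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot, and A. Scott. Asymptotic dimension of minor-closed families and Assouad–Nagata dimension of surfaces. arXiv:2012.02435.

[6] M. Bonamy, M. Johnson, I. Lignos, V. Patel, and D. Paulusma. Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs. *J. Comb. Optim.* 27 (2014).

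[7] N. Bousquet and V. Bartier. Linear transformations between colorings in chordal graphs. arXiv:1907.01863.

[8] N. Bousquet and M. Heinrich. A polynomial version of Cereceda's conjecture. *J. Combin. Theory Ser. B* 155 (2022).

[9] N. Bousquet and G. Perarnau. Fast recoloring of sparse graphs. *European J. Combin.* 52 (2016).

[10] L. Cereceda. *Mixing graph colourings*. PhD thesis, London School of Economics, 2007.

[11] C. Conley, S. Jackson, A. Marks, B. Seward, and R. Tucker-Drob. Borel asymptotic dimension and hyperfinite equivalence relations. *Duke Math. J.* 172 (2023).

[12] D. W. Cranston, X. Wang, and G. Yu. List-recoloring of graphs with small maximum average degree. arXiv:2612.08268.

[13] M. Dyer, A. Flaxman, A. Frieze, and E. Vigoda. Randomly coloring sparse random graphs with fewer colors than the maximum degree. *Random Structures Algorithms* 29 (2006).

[14] B. Hearn. Reconstructing a graph from its Bell colouring graph. arXiv:2604.13005.
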